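\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\newcommand{\cfk}{\mathit{CFK}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pos}{pos}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The $\Upsilon$ function of an arbitrary knot]{The $\Upsilon$ function of every knot is a difference of Legendre transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borodzik and Hedden expressed the $\Upsilon$ function of an $L$--space knot as a Legendre transform of the $d$--invariants of its large surgeries. We show that their formula holds for every knot after adding an explicit sum of torus knots that depends only on the genus, and that it then becomes invertible. With nothing added, the transform gives the convex envelope of $\Upsilon$, up to an error which stays bounded under connected sums. It follows that $\Upsilon$ determines the growth of $\nu^+$ and $V_0$ on the multiples of a knot, and that every concordance homomorphism bounded by $\nu^+$ is an integral of $-\Upsilon(t)/t$.
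\end{abstract}

\maketitle

\section{Introduction}

This note determines how the $\Upsilon$ function \cite{OSS} of an arbitrary knot $K\subset S^3$ is related to $d$--invariants of large surgeries. As in \cite{BH}, we record the latter in a function $J_K$, defined for $m\in\Z$ and $q$ large by
\[d(S^3_q(K),\mathfrak s_m)=\frac{(q-2m)^2-q}{4q}-2J_K(m)\]
and extended linearly between integers. Thus $J_K(m)$ is the invariant $V_m(K)$ of \cite{NiWu}. For $t\in[0,2]$ and $x\in\R$ consider the Legendre transforms
\[\Lambda_K(t)=\sup_{x\in\R}\big(tx-2J_K(-x)\big),\qquad \Upsilon_K^*(x)=\max_{t\in[0,2]}\big(tx-\Upsilon_K(t)\big).\]
Borodzik and Hedden \cite{BH} proved that $\Upsilon_K=\Lambda_K$ when $K$ is a connected sum of $L$--space knots, and asked for a generalization valid for all knots. Our main result provides one.

\begin{theorem}\label{thm:main}
For each $g\ge1$ there is a connected sum $T_g$ of positive torus knots such that every knot $K$ concordant to a knot of genus at most $g$ satisfies
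\begin{align}
\Upsilon_{K\#T_g}(t)&=\Lambda_{K\#T_g}(t) &&\text{for all }t\in[0,2],\label{eq:main1}\\
J_{K\#T_g}(m)&=\big\lceil \tfrac12\Upsilon^*_{K\#T_g}(-m)\big\rceil &&\text{for all }m\in\Z.\label{eq:main2}
\end{align}
In particular $\Upsilon_K=\Lambda_{K\#T_g}-\Lambda_{T_g}$, and the functions $\Upsilon_K$ and $J_{K\#T_g}$ determine each other.
\end{theorem}

\noindent The knot $T_g$ is given in Definition~\ref{def:T}. For a single value of $t$, one torus knot suffices; see Theorem~\ref{thm:local}. As an application, the comparison of crossing change inequalities in \cite[Theorem 1.3]{BH} acquires a version for all knots, in which the implication becomes an equivalence (Corollary~\ref{cor:crossing}).

An auxiliary knot cannot be avoided. It was suggested in \cite{BH} that a general formula would involve negative surgeries on $K$. However, Example~\ref{ex:same} gives knots $K$ and $K'$ with $\Upsilon_K\neq\Upsilon_{K'}$ and $J_{nK}=J_{nK'}$ for every $n\in\Z$. Here $nK$ is the $n$--fold connected sum, and $-K$ is the concordance inverse of $K$.

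Our second result describes what $J_K$ itself knows about $\Upsilon_K$. Write $\conv f$ for the largest convex function below $f$, and $\Theta_K$ for the Upsilon torsion function of Allen and Livingston \cite{AL}, which is recalled in Section~\ref{sec:background}.

\begin{theorem}\label{thm:bound}
For every knot $K$ and every $x\in\R$,
\begin{equation}\label{eq:bound}
\Upsilon_K^*(x)\le 2J_K(-x)\le(\Upsilon_K-\Theta_K)^*(x).
\end{equation}
If $K$ is a connected sum of any number of knots of genus at most $g$, then
\begin{equation}\label{eq:bound2}
0\le\conv\Upsilon_K(t)-\Lambda_K(t)\le 2g\min(t,2-t).
\end{equation}
\end{theorem}

\noindent The left-hand inequalities are known \cite{OSS,Sato}; the new content is on the right. The upper bound in \eqref{eq:bound} is attained in examples where it exceeds the lower bound by an arbitrarily large amount (Example~\ref{ex:sharp}). Recall that $\nu^+(K)$ is the least integer $m\ge0$ with $J_K(m)=0$; see \cite{HomWu}.

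\begin{corollary}\label{cor:stable}
Let $K$ be a knot of genus $g$. Then $\frac1n\Lambda_{nK}$ converges uniformly to $\conv\Upsilon_K$, and for all $n\ge1$,
\begin{align*}
0&\le \nu^+(nK)-n\sup_{0<t\le2}\frac{-\Upsilon_K(t)}{t}\le 2g,\\
0&\le V_0(nK)-n\max_{0\le t\le 2}\frac{-\Upsilon_K(t)}2\le g.
\end{align*}
\end{corollary}

So the bounds that $\nu^+$ and $\Upsilon$ give for the stable slice genus coincide for every knot. The corollary also bears on \cite[Question 1.4]{BH}, which asks when $\Upsilon_K$ is convex, and when a convex $\Upsilon_K$ equals $\Lambda_K$. Families of knots with convex $\Upsilon$ were found by Himeno \cite{Him}. We obtain a criterion: $\Upsilon_K$ is convex if and only if $\Upsilon_K=\lim\frac1n\Lambda_{nK}$. The limit is needed, since the knots of Example~\ref{ex:sharp} have convex $\Upsilon_K$ and yet $\Upsilon_{nK}\ne\Lambda_{nK}$ for all $n\ge1$.

Finally, Theorem~\ref{thm:bound} yields a universal property of $\Upsilon$.

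\begin{theorem}\label{thm:hom}
Let $\varphi$ be a homomorphism from the smooth concordance group to $\R$. The following are equivalent.
\begin{itemize}
\item[(a)] There is a constant $c$ such that $\varphi(K)\le c\,\nu^+(K)$ for all $K$.
\item[(b)] $\varphi(K)\le0$ whenever $V_0(K)=0$.
\item[(c)] There is a finite positive Borel measure $\mu$ on $[0,1]$ such that
\[\varphi(K)=\int_{[0,1]}\frac{-\Upsilon_K(t)}{t}\,d\mu(t)\]
for all $K$, where the integrand at $t=0$ is its limit $\tau(K)$.
\end{itemize}
\end{theorem}

\section{Review of convex conjugates}

Our reference is \cite[Section 12]{Rock}. Let $f$ be a continuous function whose domain is $\R$ or $[0,2]$. Its Legendre transform, or convex conjugate, is $f^*(y)=\sup_x\,(xy-f(x))$, with $x$ running over the domain of $f$. We use two standard properties.
\begin{itemize}
\item[(a)] If $f\le h$, then $f^*\ge h^*$.
\item[(b)] If $f$ is defined on $[0,2]$, then $f^{**}=\conv f$ on $[0,2]$.
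\end{itemize}
If $f$ is a maximum of finitely many linear functions, then at an interior point its left and right derivatives are the smallest and the largest slope of a line supporting the graph there. Both of these lines belong to the given finite family.

\section{The functions $\Upsilon$, $J$ and $\Theta$ of a knot}\label{sec:background}

We work over $\Z_2$ with a reduced model $C$ of $\cfk^\infty(K)$; see \cite{OSknots}. It has a homogeneous $\Z_2$--basis, finite in each grading. Each basis element $x$ has a position $\pos x=(i,j)\in\Z^2$ with
\begin{equation}\label{eq:strip}
|j-i|\le g(K),
\end{equation}
and $\partial x$ is a sum of basis elements at positions $\le\pos x$, in the coordinatewise order. The homology of each of the subcomplexes $C\{i\le s\}$ and $C\{j\le s\}$ injects into $H_*(C)=\Z_2[U,U^{-1}]$. Connected sum corresponds to tensor product, and $-K$ to the dual complex.

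A \emph{generating cycle} is a cycle representing the nonzero class of $H_0(C)$. There are finitely many of them. The \emph{support} of a chain $c$ is the set of positions of the basis elements occurring in $c$. For $t\in[0,2]$ put
\[\ell_t(i,j)=(2-t)i+tj,\qquad \ell_t(c)=\max_{u\in\supp c}\ell_t(u),\]
with the value $-\infty$ on the zero chain. By Livingston's description \cite{Liv},
\begin{equation}\label{eq:Ups}
\Upsilon_K(t)=-\min\{\ell_t(z)\colon z\text{ is a generating cycle}\}.
\end{equation}
The function $\Upsilon_K$ is a concordance invariant, is additive, vanishes at $0$, and is symmetric about $t=1$ \cite{OSS}.

Let $Q(K)$ be the set of $w\in\Z^2$ such that some generating cycle is supported in $\{u\colon u\le w\}$. The large surgery formula gives
\begin{equation}\label{eq:J}
J_K(x)=\min_{(i,j)\in Q(K)}\max(i,j-x)
\end{equation}
for $x\in\Z$; see \cite{OSknots} and \cite[Section 3.2]{Alf}. Both sides are linear between consecutive integers, so \eqref{eq:J} holds on $\R$. For integers $i$ and $m$ it says that $(i,i+m)\in Q(K)$ exactly when $i\ge J_K(m)$. In particular $Q(K)$ is a concordance invariant. The function $J_K$ is nonnegative and nonincreasing, vanishes for $m\ge g(K)$, and satisfies $J_K(-m)=J_K(m)+m$. Therefore
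\begin{equation}\label{eq:Lambda}
\Lambda_K(t)=\max_{m\in\Z}\big(-tm-2J_K(m)\big)=-\min_{w\in Q(K)}\ell_t(w)\le\Upsilon_K(t),
\end{equation}
and the maximum may be taken over $|m|\le g(K)$. The inequality in \eqref{eq:Lambda}, which appears in \cite{Sato}, is equivalent to the left half of \eqref{eq:bound}.

A tensor product of generating cycles is a generating cycle. This gives the subadditivity of \cite{BCG}:
\begin{equation}\label{eq:subadd}
Q(K)+Q(K')\subset Q(K\#K'),\qquad\text{hence}\qquad\Lambda_K+\Lambda_{K'}\le\Lambda_{K\#K'}.
\end{equation}
For $L$--space knots the following is known.

\begin{theorem}[see {\cite[Proposition 5.6]{BL} and \cite[Section 5]{BH}}]\label{thm:BH}
If $L$ is the connected sum of $L$--space knots $L_1,\dots,L_n$, then $Q(L)=Q(L_1)+\dots+Q(L_n)$ and $\Upsilon_L=\Lambda_L$.
\end{theorem}

The \emph{Upsilon torsion function} $\Theta_K(t)$, denoted $\Upsilon_K^{\rm Tor}(t)$ in \cite{AL}, is the least $\theta\ge0$ such that every homogeneous boundary $c\in C$ can be written as $\partial y$ with $\ell_t(y)\le\ell_t(c)+\theta$. It is continuous and piecewise linear, and by \cite[Theorem 1]{AL},
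\begin{equation}\label{eq:AL}
\Theta_{K\#K'}=\max(\Theta_K,\Theta_{K'}),\qquad\Theta_{-K}=\Theta_K.
\end{equation}

\begin{lemma}\label{lem:torsion}
If $K$ is a connected sum of knots of genus at most $g$, then $\Theta_K(t)\le2g\min(t,2-t)$.
\end{lemma}
\begin{proof}
By \eqref{eq:AL} we may assume $g(K)\le g$. By \eqref{eq:strip}, $|\ell_t-2i|\le tg$ on basis elements. A nonzero homogeneous boundary $c$ thus lies in $C\{2i\le\ell_t(c)+tg\}$. The homology of this subcomplex injects into $H_*(C)$, so $c=\partial y$ for some $y$ in it. Then $\ell_t(y)\le\ell_t(c)+2tg$. The same argument with $j$ gives the bound $2(2-t)g$.
\end{proof}

\section{The $J$--function of a torus knot}

Let $L=T(p,q)$ with $2\le p<q$ coprime. Let $\Gamma\subset\Z_{\ge0}$ be the semigroup generated by $p$ and $q$, and for $x\in\Z$ let $R(x)$ be the number of elements of $\Gamma$ smaller than $x$. By \cite[Section 4]{BH}, $J_L(m)$ counts the integers $n\ge m+g(L)$ not in $\Gamma$. Since $n\notin\Gamma$ exactly when $2g(L)-1-n\in\Gamma$, this reads
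\begin{equation}\label{eq:JR}
J_L(m)=R(g(L)-m).
\end{equation}
Because $\Gamma+p\subset\Gamma$,
\begin{equation}\label{eq:D}
D(x):=R(x+p)-R(x)\quad\text{is nondecreasing in }x.
\end{equation}

We say that a finite set of integers has \emph{gaps at most $N$} if consecutive elements differ by at most $N$. This property passes to sums of sets, as one sees by increasing one summand at a time.

\begin{lemma}\label{lem:gaps}
For $0<t<2$, the set of integers $m$ with $\Upsilon_L(t)=-tm-2J_L(m)$ has gaps at most $p$. If $\Upsilon_L$ is not differentiable at $t$, then $t/2$ is a fraction with denominator at most $p$.
\end{lemma}
\begin{proof}
Put $\rho=t/2$. By Theorem~\ref{thm:BH} and \eqref{eq:JR}, the integers in question are those for which $x=g(L)-m$ minimizes $R(x)-\rho x$. If $x$ and $x'>x+p$ are minimizers, then $\rho p\le D(x)\le D(x'-p)\le\rho p$, so $x+p$ is a minimizer too. This proves the first claim. At a singular point there are at least two minimizers, and for consecutive ones we get $\rho=(R(x')-R(x))/(x'-x)$ with $x'-x\le p$.
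\end{proof}

A \emph{Farey interval} is an interval $\sigma=[a/b,c/d]\subset[0,1]$, where $a,b,c,d$ are integers, $b,d>0$ and $bc-ad=1$. Every fraction in its interior has denominator at least $b+d$. If $\sigma\neq[0,1]$, then $b\ne d$, and we set
\[p_\sigma=\max(b,d),\qquad L_\sigma=T(p_\sigma,b+d).\]
The next result is the arithmetic input to Theorem~\ref{thm:main}. It says that near a point of contact with a supporting line, the $J$--function of $L_\sigma$ stays as close to that line as an integer-valued function can.

\begin{proposition}\label{prop:window}
Let $\sigma\ne[0,1]$ be a Farey interval and $L=L_\sigma$. There is an integer $m_\sigma$ such that for all $\rho$ in the interior of $\sigma$,
\begin{gather}
J_L(m_\sigma-y)=J_L(m_\sigma)+\lceil\rho y\rceil\quad\text{for all integers $y$ with }|y|\le p_\sigma,\label{eq:window}\\
\Upsilon_L(2\rho)=-2\rho m_\sigma-2J_L(m_\sigma).\label{eq:contact}
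\end{gather}
\end{proposition}
\begin{proof}
Write $p=p_\sigma$ and $q=b+d$. Suppose first that $p=b$. With $e=a+c$ we have $pe-qa=1$. The integer solutions of $n=up+vq$ are $(u,v)=(ne-kq,\,kp-na)$ for $k\in\Z$. So $n\in\Gamma$ if and only if some integer $k$ satisfies $na/p\le k\le ne/q$. Substituting $n=aq-r$ and $k=ae-l$, we find that
\begin{equation}\label{eq:member}
aq-r\in\Gamma\iff \frac{re}{q}\le l\le\frac{(r+1)a}{p}\ \text{ for some }l\in\Z.
\end{equation}

Take $\rho_0\in(a/p,e/q)$. This interval contains no fraction with denominator at most $2p$, as $2p<p+q$. Hence for $0\le r<2p$ the inequalities in \eqref{eq:member} are equivalent to $r\rho_0\le l<(r+1)\rho_0$. The number of such $l$ is $\lceil(r+1)\rho_0\rceil-\lceil r\rho_0\rceil$, which is $0$ or $1$. Summing gives
\[R(aq+1)-R(aq+1-r)=\lceil r\rho_0\rceil\qquad(0\le r\le2p).\]
Put $m_\sigma=g(L)-(aq+1-p)$ and $F(y)=J_L(m_\sigma-y)-J_L(m_\sigma)$. By \eqref{eq:JR}, $F(y)=\lceil p\rho_0\rceil-\lceil(p-y)\rho_0\rceil$ for $|y|\le p$. Letting $\rho_0$ decrease to $a/p$, we obtain
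\[F(y)=\lceil ya/p\rceil\quad(-p\le y<p),\qquad F(p)=a+1.\]
As $a$ and $p$ are coprime, these are the values of $\lceil\rho y\rceil$ for $\rho$ slightly larger than $a/p$. For $|y|\le p<b+d$, the number $\lceil\rho y\rceil$ is constant on the interior of $\sigma$. This proves \eqref{eq:window} when $p=b$.

If $p=d$, apply the first case to $\sigma'=1-\sigma$, which has the same torus knot, and put $m_\sigma=-m_{\sigma'}$. From $J_L(-m)=J_L(m)+m$ we get
\[F(y)=J_L(m_{\sigma'}+y)-J_L(m_{\sigma'})+y=\lceil-(1-\rho)y\rceil+y=\lceil\rho y\rceil\]
for $|y|\le p$, as required.

In either case $F(y+p)-F(y)$ is nondecreasing on $\Z$, by \eqref{eq:D}. It equals $\lceil\rho p\rceil$ at $y=0$ and $\lfloor\rho p\rfloor$ at $y=-p$. So $F(y)-\rho y$ does not decrease when $y\ge0$ is replaced by $y+p$, or when $y\le0$ is replaced by $y-p$. It is nonnegative for $|y|\le p$, hence everywhere. Thus $m_\sigma$ minimizes $J_L(m)+\rho m$, and \eqref{eq:contact} follows from Theorem~\ref{thm:BH}.
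\end{proof}

\section{Connected sums with torus knots}

In this section we prove Theorem~\ref{thm:main}. If $L$ is an $L$--space knot, then $\cfk^\infty(L)\simeq S\otimes\Z_2[U,U^{-1}]$ for a \emph{staircase} $S=S_0\oplus S_1$ \cite{OSlens}. This is the chain complex of a path. Its vertices have grading $0$, and their positions move right and down along the path. Each edge has grading $1$ and lies at the coordinatewise maximum of its endpoints. The set $Q(L)$ consists of the lattice points which are $\ge$ the position of some vertex.

We need the following lemma on tensor products with staircases. For related computations see \cite{Krc,BCG}.

\begin{lemma}\label{lem:lift}
Let $L$ be an $L$--space knot, $z$ a generating cycle for a knot $K$, and $w\in\Z^2$. If $w-u\in Q(L)$ for all $u\in\supp z$, then $w\in Q(K\#L)$.
\end{lemma}
\begin{proof}
The complex of $K\#L$ is $C\otimes_{\Z_2}S$. For $v\in Q(L)$, the subcomplex $S(v)$ spanned by the generators at positions $\le v$ is the chain complex of a nonempty subpath.

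For each basis element $x$ occurring in $z$, choose a vertex $s_x\in S(w-\pos x)$, and put $\zeta_0=\sum x\otimes s_x$. Then $\partial\zeta_0=\sum_{x'}x'\otimes c_{x'}$, where $c_{x'}$ is the sum of the $s_x$ over those $x$ for which $x'$ occurs in $\partial x$. This sum has an even number of terms, because $\partial z=0$. All of them lie in $S(w-\pos x')$, because $\pos x'\le\pos x$. So $c_{x'}=\partial f_{x'}$ for a sum of edges $f_{x'}$ in $S(w-\pos x')$.

The chain $\zeta=\zeta_0+\sum x'\otimes f_{x'}$ has grading $0$ and is supported at positions $\le w$. Its boundary $\partial\zeta=\sum\partial x'\otimes f_{x'}$ lies in $C\otimes S_1$. The map $1\otimes\partial$ is injective on $C\otimes S_1$ and sends $\partial\zeta$ to $\partial^2\zeta_0=0$. So $\zeta$ is a cycle. The augmentation $S\to\Z_2$ induces a chain map $C\otimes S\to C$ taking $\zeta$ to $z$, so $\zeta$ is a generating cycle.
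\end{proof}

\begin{theorem}\label{thm:local}
Let $K$ be any knot and $\sigma\neq[0,1]$ a Farey interval with $p_\sigma\ge2g(K)$. Then $\Upsilon_{K\#L_\sigma}(t)=\Lambda_{K\#L_\sigma}(t)$ whenever $t/2\in\sigma$.
\end{theorem}
\begin{proof}
By continuity we may assume that $\rho=t/2$ is interior to $\sigma$. Write $L=L_\sigma$ and $v_0=(J_L(m_\sigma),J_L(m_\sigma)+m_\sigma)$, so that $\ell_t(v_0)=-\Upsilon_L(t)$ by \eqref{eq:contact}. Using \eqref{eq:Ups}, choose a generating cycle $z$ for $K$ and $v\in\supp z$ with $\ell_t(v)=\ell_t(z)=-\Upsilon_K(t)$.

Let $u\in\supp z$ and write $v-u=(s,s-y)$. By \eqref{eq:strip}, $|y|\le2g(K)\le p_\sigma$. Moreover $2s-ty=\ell_t(v-u)\ge0$, so $s\ge\lceil\rho y\rceil$. By \eqref{eq:window} we get $J_L(m_\sigma)+s\ge J_L(m_\sigma-y)$, which says that $v_0+v-u\in Q(L)$.

Lemma~\ref{lem:lift} now gives $v_0+v\in Q(K\#L)$. Hence
\[\Lambda_{K\#L}(t)\ge-\ell_t(v_0+v)=\Upsilon_{K\#L}(t),\]
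and the opposite inequality is \eqref{eq:Lambda}.
\end{proof}

\begin{definition}\label{def:T}
Let $P_g$ be the connected sum of the knots $T(p,q)$ over all coprime pairs with $2g<p\le4g$ and $p<q<2p$. Set $T_g=8P_g$.
\end{definition}

\noindent One copy of $P_g$ is enough for \eqref{eq:main1}. The others are used only for \eqref{eq:main2}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By concordance invariance we may assume $g(K)\le g$. Write $P=P_g$ and $N=4g$. The fractions with denominator at most $N$ cut $[0,1]$ into Farey intervals, which we call \emph{cells}. A cell $\sigma=[a/b,c/d]$ has $b+d>N$. So $2g<p_\sigma\le N$, and $L_\sigma$ is a summand of $P$.

\smallskip\noindent\emph{Step 1: the first formula.} Let $n\ge1$ and $t/2\in\sigma$, and write $nP=L_\sigma\#P'$. By \eqref{eq:subadd} and Theorems~\ref{thm:local} and~\ref{thm:BH},
\[\Lambda_{K\#nP}(t)\ge\Lambda_{K\#L_\sigma}(t)+\Lambda_{P'}(t)=\Upsilon_{K\#nP}(t).\]
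With \eqref{eq:Lambda} this gives $\Upsilon_{K\#nP}=\Lambda_{K\#nP}$ for all $n\ge1$, and in particular \eqref{eq:main1}.

\smallskip\noindent\emph{Step 2: reduction of the second formula.} For a knot $X$ define the \emph{excess}
\[e_X(t,m)=J_X(m)+\tfrac12\big(tm+\Upsilon_X(t)\big).\]
It is nonnegative by \eqref{eq:Lambda}, and its minimum over $t$ is $J_X(m)-\frac12\Upsilon_X^*(-m)$. So for $Y=K\#8P$ we must show that each $m\in\Z$ has $e_Y(t,m)<1$ for some $t$.

By Step 1, $\Upsilon_Y(t)=-tm_1-2J_Y(m_1)$ near $t=0$ for some integer $m_1$. Setting $t=0$ gives $J_Y(m_1)=0$. For $m\ge m_1$ we then have $e_Y(0,m)=J_Y(m)=0$, and for $m\le-m_1$ we have $e_Y(2,m)=J_Y(-m)=0$. It remains to treat $|m|<m_1$.

The function $\rho\mapsto\Upsilon_P(2\rho)$ is linear on each cell, by Lemma~\ref{lem:gaps}. The same holds for $\Upsilon_K(2\rho)$, by \eqref{eq:Ups}: in view of \eqref{eq:strip}, two positions can exchange their order under $\ell_{2\rho}$ only when $\rho$ has denominator at most $2g$. The slope of the convex function $\Upsilon_Y$ increases from $-m_1$ to $m_1$. So for each remaining $m$ there is a common endpoint $\rho$ of two cells such that $-m$ lies between the one-sided derivatives of $\Upsilon_Y$ at $t=2\rho$.

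Fix such a $t$. For the rest of the proof, intervals denote sets of integers. For a knot $X$, let $-m_-(X)$ and $-m_+(X)$ be the left and right derivatives of $\Upsilon_X$ at $t$, and put
\begin{align*}
E(X)&=m_-(X)-m_+(X),\\
A(X)&=\{y\in\Z\colon e_X(t,m_+(X)+y)=0\},\\
B(X)&=\{y\in\Z\colon e_X(t,m_+(X)+y)<1\}.
\end{align*}
Our goal is $B(Y)\supset[0,E(Y)]$. The integers $m_\pm$ and $E$ are additive, so \eqref{eq:subadd} gives
\begin{equation}\label{eq:AB}
A(X)+A(X')\subset A(X\#X'),\qquad A(X)+B(X')\subset B(X\#X').
\end{equation}
The elements of $A(X)$ correspond to those lines in \eqref{eq:Lambda} which touch the graph of $\Upsilon_X$ at $t$. Hence
\begin{equation}\label{eq:ends}
\{0,E(X)\}\subset A(X)\subset[0,E(X)]\qquad\text{if }\Upsilon_X=\Lambda_X.
\end{equation}
Write $E=E(P)\ge0$ and $\delta=E(K)$. By \eqref{eq:strip} and \eqref{eq:Ups}, $|\delta|\le2g\le N$.

\smallskip\noindent\emph{Step 3: $A(K\#4P)$ contains $0$ and $4E+\delta$, and has gaps at most $N$.} By Lemma~\ref{lem:gaps}, \eqref{eq:AB} and \eqref{eq:ends}, the set $A(3P)$ runs from $0$ to $3E$ with gaps at most $N$. By Step 1, $A(K\#P)$ contains $0$ and $E+\delta$, and $E+\delta\ge0$. So $A(K\#4P)$, which lies in $[0,4E+\delta]$, contains $A(3P)$ and its translate by $E+\delta$. The claim follows, since $E+\delta\le3E+N$.

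\smallskip\noindent\emph{Step 4: $B(4P)$ contains $[0,N]$ and $[4E-N,4E]$.} Let $\sigma$ be the cell to the right of $\rho$, and $L=L_\sigma$. By \eqref{eq:contact}, $m_+(L)=m_\sigma$. Let the parameter in Proposition~\ref{prop:window} decrease to $\rho$. Since the ceiling function is continuous from the left,
\[e_L(t,m_\sigma+y)=\lceil-\rho y\rceil+\rho y\qquad(0\le y\le p_\sigma).\]
This is less than $1$, and it vanishes when $\rho y\in\Z$. The denominator of $\rho$ is at most $p_\sigma$, so its largest multiple $h\le p_\sigma$ satisfies $h>p_\sigma/2>g$. Thus $0,h\in A(L)$ and $[0,h]\subset B(L)$. By \eqref{eq:AB} and \eqref{eq:ends} the same holds with $P$ in place of $L$. Therefore
\[B(4P)\supset\{0,h,2h,3h\}+[0,h]\supset[0,N].\]

If instead $\sigma$ is the cell to the left of $\rho$, then $m_-(L)=m_\sigma$, and $e_L(t,m_\sigma-y)=\lceil\rho y\rceil-\rho y$ for $0\le y\le p_\sigma$. In the same way we find $h'>g$ with $E,E-h'\in A(P)$ and $[E-h',E]\subset B(P)$. This gives $B(4P)\supset[4E-N,4E]$.

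\smallskip\noindent\emph{Step 5: conclusion.} By \eqref{eq:AB} and Steps 3 and 4,
\[B(Y)\supset A(K\#4P)+B(4P)\supset[0,4E+\delta+N]\cup[4E-N,8E+\delta].\]
As $\delta+N\ge0$, the right-hand side contains $[0,8E+\delta]=[0,E(Y)]$. This proves \eqref{eq:main2}. The last assertion of the theorem follows from the additivity of $\Upsilon$ and from $\Upsilon_{T_g}=\Lambda_{T_g}$.
\end{proof}

\section{Connected sums of arbitrary knots}

We turn to Theorem~\ref{thm:bound}. The proof joins the optimal cycles for neighboring values of $t$ by chains of grading one. Such chains are also the basis of the secondary invariants of Kim and Livingston \cite{KL}.

\begin{proposition}\label{prop:glue}
Suppose $w=(w_1,w_2)\in\R^2$ satisfies $\ell_t(w)\ge\Theta_K(t)-\Upsilon_K(t)$ for all $t\in[0,2]$. Then $K$ has a generating cycle supported at positions $\le w$.
\end{proposition}
\begin{proof}
The minimum in \eqref{eq:Ups} is over finitely many piecewise linear functions. So there are $0=t_0<\dots<t_r=2$ and generating cycles $z_1,\dots,z_r$ with $\ell_t(z_k)=-\Upsilon_K(t)$ on $[t_{k-1},t_k]$. The hypothesis at $t=0$ and $t=2$ shows that $z_1\in C\{i\le w_1\}$ and $z_r\in C\{j\le w_2\}$.

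For $1\le k<r$ the chain $z_k+z_{k+1}$ is a boundary. By the definition of $\Theta_K$ it equals $\partial y_k$ for some $y_k$ of grading one with
\[\ell_{t_k}(y_k)\le-\Upsilon_K(t_k)+\Theta_K(t_k)\le\ell_{t_k}(w).\]
No point $(i,j)$ in the support of $y_k$ can then have both $i>w_1$ and $j>w_2$. Hence $\sum y_k=y'+y''$ with $y'\in C\{i\le w_1\}$ and $y''\in C\{j\le w_2\}$. Since $\partial\sum y_k=z_1+z_r$, we have
\[z_1+\partial y'=z_r+\partial y''.\]
The left side lies in $C\{i\le w_1\}$ and the right side in $C\{j\le w_2\}$, so this is the required cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
The lower bound in \eqref{eq:bound} is \eqref{eq:Lambda}. For the upper bound put $s=\frac12(\Upsilon_K-\Theta_K)^*(x)$ and $w=(s,s-x)$. Then $\ell_t(w)=2s-tx\ge\Theta_K(t)-\Upsilon_K(t)$ for all $t$. By Proposition~\ref{prop:glue}, some point of $Q(K)$ is $\le w$, and \eqref{eq:J} gives $J_K(-x)\le s$.

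Taking Legendre transforms in \eqref{eq:bound} gives
\[\conv(\Upsilon_K-\Theta_K)\le\Lambda_K\le\conv\Upsilon_K.\]
The function $\conv\Upsilon_K(t)-2g\min(t,2-t)$ is convex, and it lies below $\Upsilon_K-\Theta_K$ by Lemma~\ref{lem:torsion}. This proves \eqref{eq:bound2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
The convergence follows from \eqref{eq:bound2} for $nK$. The estimate for $V_0$ is \eqref{eq:bound} for $nK$ at $x=0$, combined with $\Theta_{nK}\le2g$.

Let $s=\sup_{0<t\le2}(-\Upsilon_K(t)/t)$, which is nonnegative. Taking $m=\nu^+(nK)$ in \eqref{eq:Lambda} gives $\nu^+(nK)\ge ns$. Now put $\xi=ns+2g$. By Lemma~\ref{lem:torsion}, $-t\xi-n\Upsilon_K(t)+\Theta_{nK}(t)\le0$ for all $t$, so $J_{nK}(\xi)=0$ by \eqref{eq:bound}. Since $J_{nK}$ is nonnegative and linear between integers, $J_{nK}(\lfloor\xi\rfloor)=0$. Hence $\nu^+(nK)\le\xi$.
\end{proof}

The first example below shows that the upper bound in \eqref{eq:bound} is sharp, for all positive multiples of a knot at once.

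\begin{example}\label{ex:sharp}
Let $k\ge2$ be even, $L=T(2k,2k+1)$, $L'=T(2,2k+1)$ and $K=L\#-L'$. Put $c=k(k-1)/2$. The staircase of $L'$ has vertices $(s,k-s)$ for $0\le s\le k$. That of $L$ has vertices
\begin{equation}\label{eq:vertices}
(c+sk,\ c+k-sk)+\tfrac{s(s-1)}2\,(1,1),\qquad 1-k\le s\le k,
\end{equation}
whose consecutive differences are $(r,r-2k)$ for $1\le r<2k$. So the slope of $\Upsilon_L$ jumps by $2k$ at each $t=r/k$, while that of $\Upsilon_{L'}$ jumps by $2k$ at $t=1$ only. Hence $\Upsilon_K$ is convex, and it is constant near $t=1$ with value $-2c$. In particular $\Upsilon^*_{nK}(0)=2nc$ for $n\ge1$.

Along the vertices of $L$, the function $\ell_t$ first decreases and then increases (in the weak sense). Its value on the $r$--th edge exceeds the larger of the values at the two endpoints by $\min((2-t)r,\,t(2k-r))$. This is at most $k$, since the product of the two terms is at most $k^2$. Joining each vertex of a boundary to a fixed lowest vertex shows that $\Theta_L\le k$. Likewise $\Theta_{L'}\le1$, so $\Theta_{nK}\le k$ by \eqref{eq:AL}. Therefore
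\begin{equation}\label{eq:sharp}
2J_{nK}(0)\le(\Upsilon_{nK}-\Theta_{nK})^*(0)\le2nc+k.
\end{equation}

Conversely, let $v=J_{nK}(0)$. Adding $(k/2,nk-k/2)\in Q(nL')$ to $(v,v)\in Q(nK)$ gives a point of $Q(nL)$. By Theorem~\ref{thm:BH} and \eqref{eq:vertices}, this point is $\ge(nc+sk,\,nc+nk-sk)$ for some integer $s$. Thus $v\ge nc+|sk-k/2|\ge nc+k/2$, and equality holds throughout \eqref{eq:sharp}.

It also follows that $\Lambda_{nK}(1)<\Upsilon_{nK}(1)$. Indeed, a line $-tm-2J_{nK}(m)$ touching the graph of $\Upsilon_{nK}$ at $t=1$ would have $m=0$ and $J_{nK}(0)=nc$.
\end{example}

The second example shows that neither the auxiliary knot in Theorem~\ref{thm:main} nor the convex envelope in Corollary~\ref{cor:stable} can be removed.

\begin{example}\label{ex:same}
Let $K'=T(3,7)$ and $K=T(3,7)\#T(3,4)\#-T(2,7)$. The relevant staircases have the following vertices.
\begin{center}
\begin{tabular}{|c||l|}\hline
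$T(3,4)$ & $(0,3),\ (1,1),\ (3,0)$\\ \hline
$T(2,7)$ & $(0,3),\ (1,2),\ (2,1),\ (3,0)$\\ \hline
$T(3,7)$ & $(0,6),\ (1,4),\ (2,2),\ (4,1),\ (6,0)$\\ \hline
\end{tabular}
\end{center}
We read off $\Upsilon_K(1)=-3$ and $\Upsilon_{K'}(1)=-4$. Both functions equal $-4$ at $t=2/3$ and $t=4/3$. We claim that $Q(nK)=Q(nK')$ for all $n\in\Z$.

For an $L$--space knot $L'$, the sum of the duals of its vertices is a generating cycle for $-L'$. So $0\in Q(-L')$. By Lemma~\ref{lem:lift}, also $0\in Q(L\#-L')$ for every $L$--space knot $L$ with $Q(L')\subset Q(L)$. The table shows that $Q(T(3,7))\subset Q(T(2,7))\subset Q(T(3,4))$. Hence, by \eqref{eq:subadd}, for $n\ge1$ we have
\[0\in Q(-nK),\qquad 0\in Q(-nK'),\qquad Q(nK')\subset Q(nK).\]
By \eqref{eq:Lambda} at $t=0$ and $t=2$, the set $Q$ of any knot lies in $\Z_{\ge0}^2$. So $Q(-nK)=Q(-nK')=\Z^2_{\ge0}$. By \eqref{eq:Lambda} at $t=2/3$ and $t=4/3$, a point $(i,j)\in Q(nK)$ satisfies $2i+j\ge6n$ and $i+2j\ge6n$. It is therefore $\ge(s,6n-2s)$ or $\ge(6n-2s,s)$ for some $0\le s\le2n$. Each of these points is a sum of $n$ vertices of $T(3,7)$. So $Q(nK)\subset Q(nK')$, which proves the claim.
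\end{example}

\section{Crossing changes and concordance homomorphisms}

Theorem~\ref{thm:main} translates inequalities for $\Upsilon$ into inequalities for $J$, and back.

\begin{corollary}\label{cor:crossing}
Let $K_0$ and $K_1$ be knots of genus at most $g$, where $g\ge1$, and let $k\in\Z$. The following are equivalent.
\begin{itemize}
\item[(a)] $\Upsilon_{K_1}(t)\le\Upsilon_{K_0}(t)+kt$ for all $t\in[0,2]$.
\item[(b)] $J_{K_0\#T_g}(m+k)\le J_{K_1\#T_g}(m)$ for all $m\in\Z$.
\end{itemize}
\end{corollary}
\begin{proof}
Condition (a) gives $\Upsilon^*_{K_0\#T_g}(-m-k)\le\Upsilon^*_{K_1\#T_g}(-m)$, and (b) follows from \eqref{eq:main2}. Condition (b) gives $\Lambda_{K_1\#T_g}(t)\le\Lambda_{K_0\#T_g}(t)+kt$, and (a) follows from \eqref{eq:main1}.
\end{proof}

A sequence of crossing changes from $K_0$ to $K_1$ is also one from $K_0\#T_g$ to $K_1\#T_g$. The crossing change inequalities for $\Upsilon$ and for $J$ in \cite[Corollary 6.2]{BH} have the forms (a) and (b). So, for arbitrary knots, the obstruction given by $\Upsilon$ is exactly the obstruction given by $J$ after adding $T_g$.

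\begin{proof}[Proof of Theorem~\ref{thm:hom}]
By \eqref{eq:Lambda} we have $-\Upsilon_K(t)/t\le\nu^+(K)$, so (c) implies (a). Since $V_0(K)=0$ means $\nu^+(K)=0$, (a) implies (b).

Assume (b), and put $c=\varphi(T(2,3))$. We first show that
\begin{equation}\label{eq:positive}
\Upsilon_K\ge0\quad\Longrightarrow\quad\varphi(K)\le0.
\end{equation}
Let $g=\max(1,g(K))$ and $X_n=nK\#-2g\,T(2,3)$ for $n\ge1$. By Lemma~\ref{lem:torsion},
\[\Upsilon_{X_n}(t)=n\Upsilon_K(t)+2g\min(t,2-t)\ge\Theta_{X_n}(t).\]
So $V_0(X_n)=0$ by \eqref{eq:bound}. Then (b) gives $n\varphi(K)\le2gc$ for all $n$, which proves \eqref{eq:positive}. Taking $K=-T(2,3)$ shows that $c\ge0$.

Let $f_K\in C[0,1]$ be the function $-\Upsilon_K(t)/t$, so that $f_{T(2,3)}=1$. Suppose $r$ and $s>0$ are integers with $r/s\ge\max f_K$. The $\Upsilon$ function of $sK\#-rT(2,3)$ is nonnegative on $[0,1]$, and by symmetry on $[0,2]$. By \eqref{eq:positive}, $\varphi(K)\le cr/s$. Hence
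\[\varphi(K)\le c\max f_K\qquad\text{for all }K.\]
Applying this to $K$ and $-K$, we see that $\Phi(f_K)=\varphi(K)$ is a well-defined additive functional with $|\Phi(f)|\le c\|f\|_\infty$. It extends to the $\Q$--span of the $f_K$, and then by continuity to the closure of this span, which is a real subspace. By the Hahn--Banach theorem it extends to a linear functional on $C[0,1]$ which still satisfies $\Phi(f)\le c\max f$. Such a functional is positive, and the Riesz representation theorem provides the measure in (c).
\end{proof}

\section{Concluding remarks}

Taken together, these results identify $\Upsilon$ as the part of the $d$--invariants that survives stabilization. Adding $T_g$ removes from $J$ everything not determined by $\Upsilon$, while making all of $\Upsilon$ visible. Passing to multiples has a similar effect up to a bounded error. For instance, by Corollary~\ref{cor:stable}, $\Upsilon_K$ vanishes identically if and only if $\nu^+(nK)$ is bounded as $n$ ranges over $\Z$.

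Two quantitative points are left open. We have not tried to minimize $T_g$, although it must depend on $g$: for any knot $T$, formula \eqref{eq:main1} with $T$ in place of $T_g$ fails for $K=-T\#-T(2,3)$, because $\Lambda$ is convex. Also, while \eqref{eq:bound} is sharp, we do not know the best constant in \eqref{eq:bound2}. Example~\ref{ex:sharp} produces an error in $V_0$ of order $\sqrt g$, whereas the bound coming from Lemma~\ref{lem:torsion} is linear in $g$.

\end{document}
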